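\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\alph*),leftmargin=1.8em,itemsep=3pt}

\newcommand{\mr}{\mathrm}
\newcommand{\mb}{\mathbf}
\newcommand{\mc}{\mathcal}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\Fhat}{\widehat F}
\newcommand{\Sur}{\mr{Sur}}
\newcommand{\Hom}{\mr{Hom}}
\newcommand{\Aut}{\mr{Aut}}
\newcommand{\Gen}{\mr{Gen}}
\newcommand{\sol}{\mr{sol}}
\newcommand{\dist}{\xrightarrow{\mr{dist}}}

\title{Universality for random profinite groups at the scale $\log n/n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

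\begin{document}

\begin{abstract}
We study quotients of the free profinite group on $n$ generators by $n+u$ relations, each a product of independent random powers of the generators. Jung and Lee proved convergence to the Liu--Wood measure when the generators are ordered at random and the exponents are $\alpha_n$-balanced with $n\alpha_n/\log n\to\infty$. We show that $\liminf n\alpha_n/\log n>18/17$ is enough, for any ordering, and even when every relation is written in its own basis. The optimal condition $n\alpha_n-\log n\to\infty$ suffices for the maximal prosolvable quotient. It suffices for the whole group if the exponents avoid one pattern modulo $30$. For exponents in $\{0,\pm1\}$ we also find the limit in the critical window. We do not decide whether $18/17$ can always be lowered to $1$; for moments, we show that this is equivalent to an inequality between higher Frobenius--Schur indicators.
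\end{abstract}

\maketitle

\section{Introduction}\label{Sec1}

Write $\Fhat_n$ for the free profinite group with basis $x_1,\ldots,x_n$. Fix $u\in\bZ$ and put $N:=n+u$. This paper concerns the quotient of $\Fhat_n$ by the closed normal subgroup generated by $N$ random elements. The \emph{moment} of a random profinite group $X$ at a finite group $H$ is the expected number $\bE(\#\Sur(X,H))$ of continuous surjections $X\to H$. The topology used for convergence in distribution is recalled in Section \ref{Sub22}.

\begin{thm}[{\cite[Theorem 1.1]{LW20}}]\label{thmLW}
The quotient of $\Fhat_n$ by $n+u$ independent Haar-random elements converges in distribution, as $n\to\infty$, to a probability measure $\mu_u$.
\end{thm}

We denote by $X_u$ a random group with law $\mu_u$. Liu and Wood asked which other distributions of the relations lead to this limit. For random matrices, the standard hypothesis is the following. Given $0<\alpha\le1/2$, a random integer is \emph{$\alpha$-balanced modulo $p$} if no residue class modulo the prime $p$ has probability greater than $1-\alpha$. It is \emph{$\alpha$-balanced} if this is so for all $p$.

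Jung and Lee \cite[Theorem 1.4]{JL26} took each relation to be a product of independent random powers of $x_1,\ldots,x_n$, multiplied in a uniformly random order. For $u\ge0$, they proved convergence to $\mu_u$ when the exponents are $\alpha_{n,p}$-balanced modulo $p$ and $n\alpha_{n,p}/\log n\to\infty$ for every $p$. They asked whether $\alpha_n$-balanced exponents with $\liminf n\alpha_n/\log n>1$ already give the same limit. We come within a factor $18/17$ of this for all exponents, and we obtain the exact threshold, including its lower-order term, in many cases.

\subsection{Main results}\label{Sub11}

A \emph{basis} of $\Fhat_n$ is the image of $(x_1,\ldots,x_n)$ under a continuous automorphism. For each $j\in[N]:=\{1,\ldots,N\}$ choose any basis $(z_{1,j},\ldots,z_{n,j})$. Let $\xi_{i,j}$, for $i\in[n]$ and $j\in[N]$, be independent random integers, and set
\begin{equation}\label{eqmodel}
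r_j:=z_{1,j}^{\xi_{1,j}}\cdots z_{n,j}^{\xi_{n,j}},\qquad
G_{n,u}:=\Fhat_n/\langle\!\langle r_1,\ldots,r_N\rangle\!\rangle .
\end{equation}
The bases and the laws of the exponents may depend on $n$ in any way. A limit theorem valid for all such choices holds uniformly in them. Our results therefore cover the model of Jung and Lee, by conditioning on the orderings. We write $G^{\sol}$ for the maximal prosolvable quotient of $G$.

\begin{thm}\label{thmA}
Assume that, for every prime $p$, the $\xi_{i,j}$ are $\alpha_{n,p}$-balanced modulo $p$, where
\begin{equation}\label{eqsharp}
n\alpha_{n,p}-\log n\to\infty.
\end{equation}
\begin{enumerate}
\item Assume also one of the following two conditions:
\begin{gather}
n(3\alpha_{n,2}+5\alpha_{n,3}+9\alpha_{n,5})-18\log n\to\infty;\label{eq18}\\
\text{no $\xi_{i,j}$ takes four values $a,a_2,a_3,a_5$ with $\gcd(a_p-a,30)=p$ for $p=2,3,5$.}\label{eqsupp}
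\end{gather}
Then $\bE(\#\Sur(G_{n,u},H))\to|H|^{-u}$ for all finite groups $H$, and $G_{n,u}\dist\mu_u$.

\item With no further assumption, $G_{n,u}^{\sol}\dist X_u^{\sol}$. Moreover, $\bE(\#\Sur(G_{n,u},H))\to|H|^{-u}$ unless some section of $H$ has trivial Fitting subgroup and contains an element of order $30$.
\end{enumerate}
Condition \eqref{eqsharp} cannot be weakened at any prime. If it fails for $p$, then there are exponents that satisfy \eqref{eqsupp}, are $\alpha_{n,p}$-balanced modulo $p$ and $1/2$-balanced modulo all other primes, and for which both convergences in distribution fail.
\end{thm}

For $\alpha_n$-balanced exponents, \eqref{eqsharp} and \eqref{eq18} hold as soon as
$$
\liminf_{n\to\infty}\frac{n\alpha_n}{\log n}>\frac{18}{17}.
$$
One may also keep \eqref{eqsharp} at every prime except $5$ and ask for $\liminf n\alpha_{n,5}/\log n>10/9$. Condition \eqref{eqsupp} holds if each exponent takes at most three values, or takes its values among five consecutive integers. A typical set that it excludes is $\{0,2,3,5\}$.

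For exponents in $\{0,\pm1\}$ we can describe the transition itself. The symbol $\amalg$ stands for the free profinite product.

\begin{thm}\label{thmB}
Suppose that each basis is a reordering of $(x_1,\ldots,x_n)$. Let the $\xi_{i,j}$ be identically distributed on $\{0,\pm1\}$, with $\bP(\xi_{i,j}\ne0)=\alpha_n\le1/2$.
\begin{enumerate}
\item $G_{n,u}\dist\mu_u$ if and only if $n\alpha_n-\log n\to\infty$.
\item If $n\alpha_n-\log n\to s\in\bR$, then
$$
G_{n,u}\dist\Fhat_Z\amalg X_{u+Z-Z'},
$$
where $Z$ and $Z'$ are Poisson variables of mean $e^{-s}$, and $Z$, $Z'$ and the groups $X_w$, $w\in\bZ$, are independent.
\end{enumerate}
\end{thm}

Here $Z$ counts the generators that appear in no relation, and $Z'$ counts the empty relations.

Theorem \ref{thmA} rests on a notion of balance adapted to the target group. For a character $\chi$ of a finite group $K$ and $k\in\bZ$, put
$$
\gamma_\chi(k):=1-\frac1{\chi(1)}\cdot\frac1{|K|}\sum_{h\in K}\chi(h^k).
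$$
The average on the right is the $k$-th Frobenius--Schur indicator of $\chi$, and $\gamma_\chi(k)$ is real and nonnegative. We call $\xi$ \emph{$\beta$-balanced for $H$} if $\bE(\gamma_\chi(\xi-a))\ge\beta$ for all $a\in\bZ$, all subgroups $K\le H$ and all nontrivial irreducible characters $\chi$ of $K$. When $H$ has prime order $p$, this is balance modulo $p$.

\begin{thm}\label{thmC}
Let $H$ be a finite group. If the $\xi_{i,j}$ are $\beta_n$-balanced for $H$ and $n\beta_n-\log n\to\infty$, then $\bE(\#\Sur(G_{n,u},H))\to|H|^{-u}$.
\end{thm}

The constant $18/17$ enters only when balance modulo primes is converted into balance for $H$. One would like to delete \eqref{eq18} and \eqref{eqsupp} from Theorem \ref{thmA}(a), and we have not been able to do so. The next result identifies exactly what is missing.

\begin{thm}\label{thmD}
The following statements are equivalent.
\begin{enumerate}
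\item Condition \eqref{eqsharp} alone implies $\bE(\#\Sur(G_{n,u},H))\to|H|^{-u}$ for all finite $H$.
\item These limits hold in the randomly ordered model of \cite{JL26} whenever the exponents are $\alpha_n$-balanced and $\liminf n\alpha_n/\log n>1$.
\item For every nontrivial irreducible character $\chi$ of a finite group $K$ and every random integer $\eta$,
\begin{equation}\label{eqgap}
\bE(\gamma_\chi(\eta))\ge\min_{p\mid|K|}\bP(p\nmid\eta).
\end{equation}
\end{enumerate}
\end{thm}

Proposition \ref{prop3} proves \eqref{eqgap} up to a factor $17/18$, and proves it exactly in the cases needed for Theorem \ref{thmA}. We know no counterexample.

In the abelian setting, Nguyen and Wood \cite[Theorem 4.1]{NW22} obtained the cokernel law at finitely many primes under $n\alpha_n/\log n\to\infty$. At a single prime, $\alpha_n=c\log n/n$ with $c>1$ was reached by Lee \cite[Theorem 1.3]{Lee26} over $\mathbb F_p$ and by Jung, Lee and Yu \cite[Theorem 1.5]{JLY26} over $\bZ_p$. Shen then reached $n\alpha_n-\log n\to\infty$ over $\mathbb F_p$ \cite{She26a} and over $\bZ_p$ \cite[Theorem 1.4]{She26b}. These proofs use Fourier analysis on abelian groups. For nonabelian targets, the best earlier result we know in this model is \cite[Theorem 1.4]{JL26}, whose proof uses the random ordering.

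We borrow several ideas from these papers. The passage to extremal laws in Section \ref{Sub42} extends the two-point reduction of \cite[Lemma 2.1]{Lee26}. Tracking the $\ell^2$-energy of partial products is the method of \cite[Section 5]{JL26}. The proof of Theorem \ref{thmB}(b) follows the plan of \cite[Theorem 1.3(b)]{JL26}, where a Poisson free factor appears for words of fixed length. For other inequalities that relate indicators to orders of eigenvalues, see \cite{BN25}.

Section \ref{Sec2} fixes notation and gives two facts on convolutions. Section \ref{Sec3} compares the two notions of balance. Section \ref{Sec4} proves Theorems \ref{thmC}, \ref{thmA} and \ref{thmD}: the inequality of arithmetic and geometric means reduces the moment to a single relation, which is then handled by a martingale bound and a counting argument. Section \ref{Sec5} proves Theorem \ref{thmB}, and Section \ref{Sec6} gives an application to integer matrices.

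\section{Preliminaries}\label{Sec2}

\subsection{Notation and conventions}\label{Sub21}

Throughout, $H$ is a finite group, $C_m$ is the cyclic group of order $m$, and $n$ is assumed large. The law of a random variable $Y$ is $\mc L(Y)$. We write $\delta_g$ for the point mass at $g$ and $u_K$ for the uniform probability measure on $K\le H$. Convolution is $(f*f')(x):=\sum_gf(g)f'(g^{-1}x)$, and norms are taken with respect to counting measure. Convolution with a probability measure increases neither $\|\cdot\|_1$ nor $\|\cdot\|_2$.

A tuple $\mb h\in H^n$ defines $\varphi_{\mb h}:\Fhat_n\to H$ by $x_i\mapsto h_i$. Let $\Gen_n(H)$ be the set of tuples that generate $H$; its size is $(1-o(1))|H|^n$. For $K\le H$, let $k_K(\mb h)$ be the number of $i$ with $h_i\notin K$. With $q_j(\mb h):=\bP(\varphi_{\mb h}(r_j)=1)$, independence of the relations gives
\begin{equation}\label{eqmoment}
\bE(\#\Sur(G_{n,u},H))=\sum_{\mb h\in\Gen_n(H)}\prod_{j=1}^Nq_j(\mb h).
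\end{equation}

\subsection{Moments and convergence in distribution}\label{Sub22}

Let $\mc S$ be a finite set of finite groups. We write $G^{\mc S}$ for the completion of $G$ with respect to the class generated by $\mc S$ under subgroups, quotients and finite products. The space $\mc P$ of \cite{LW20} consists of the profinite groups for which all $G^{\mc S}$ are finite. Its topology is generated by the clopen sets $\{G:G^{\mc S}\cong\Gamma\}$. The function $\#\Sur(\,\cdot\,,H)$ is locally constant on $\mc P$.

\begin{prop}[{\cite[Corollary 2.22]{Woo22}}]\label{propmom}
Let $Y_n$ and $Y$ be random elements of $\mc P$, and let $c,C>0$. If $\bE(\#\Sur(Y_n,H))\to\bE(\#\Sur(Y,H))\le C|H|^c$ for all finite $H$, then $Y_n\dist Y$.
\end{prop}

For every $u\in\bZ$ we have $\bE(\#\Sur(X_u,H))=|H|^{-u}$; see \cite[Proposition 4.8]{PS26}. Indeed, the moments of the Haar quotients in Theorem \ref{thmLW} tend to this value, and the bound $\#\Sur(G,H)^2\le\#\Hom(G,H\times H)$ gives uniform integrability. Hence convergence of all moments to $|H|^{-u}$ implies convergence to $\mu_u$. Applying Proposition \ref{propmom} to $G_{n,u}^{\sol}$ and $X_u^{\sol}$, whose moments at nonsolvable groups vanish, we see that convergence of the moments at solvable $H$ implies $G_{n,u}^{\sol}\dist X_u^{\sol}$.

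\subsection{Convolution estimates}\label{Sub23}

For a probability measure $\nu$ on $H$ and $f:H\to\bR$, expanding the square gives
\begin{equation}\label{eqenergy}
\|f\|_2^2-\|f*\nu\|_2^2=\frac12\sum_{g,g'}\nu(g)\nu(g')\|f*\delta_g-f*\delta_{g'}\|_2^2
\ge\nu(1)\sum_g\nu(g)\|f-f*\delta_g\|_2^2.
\end{equation}

\begin{lem}\label{lemescape}
Let $K\le H$ and $0<\epsilon\le1/10$. Let $\nu_1,\ldots,\nu_m$ be probability measures on $H$ with $p_i:=\nu_i(H\setminus K)\le\epsilon$. If $\nu_1*\cdots*\nu_m$ gives mass at least $1-2\epsilon$ to a left or right coset of $K$, then $\sum_ip_i\le4\epsilon$.
\end{lem}

\begin{proof}
By inversion it is enough to treat cosets $Kz$. If the conclusion fails, choose $t$ with $\sigma:=p_1+\cdots+p_t\in(4\epsilon,5\epsilon]$, and put $\pi:=\nu_1*\cdots*\nu_t$. A product with exactly one factor outside $K$ lies outside $K$. Therefore
$$
2\epsilon<\sigma(1-\sigma)\le\pi(H\setminus K)\le\sigma\le1/2,
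$$
so $\max_z\pi(Kz)<1-2\epsilon$. Further convolutions on the right cannot increase this maximum, which is a contradiction.
\end{proof}

\section{Balance and Frobenius--Schur indicators}\label{Sec3}

Let $\mu$ and $\phi$ be the functions of M\"obius and Euler. Put
$$
F(e):=1-\frac{\mu(e)}{\phi(e)}\ge0,\qquad f_d(k):=F\left(\frac d{\gcd(d,k)}\right).
$$
Thus $f_d(k)$ is the average of $1-\zeta^k$ over the primitive $d$-th roots of unity $\zeta$.

\begin{lem}\label{lemeig}
Let $\chi$ be a nontrivial irreducible character of $K$. There are $w_d\ge0$, for $d\ge2$, which vanish unless $K$ has an element of order $d$, such that
$$
\gamma_\chi(k)=\sum_dw_df_d(k)\quad(k\in\bZ),\qquad\sum_dw_df_d(1)=1.
$$
\end{lem}

\begin{proof}
Choose $h\in K$ uniformly. Then choose uniformly one of the $\chi(1)$ eigenvalues $\zeta$ of $h$ in the representation affording $\chi$, so that $\gamma_\chi(k)=\bE(1-\zeta^k)$. Let $w_d$ be the probability that $\zeta$ has order $d$. For $l$ prime to $|K|$ the map $h\mapsto h^l$ permutes $K$, so $\zeta^l$ and $\zeta$ have the same law. Given its order, $\zeta$ is therefore uniform among the primitive roots of that order. This proves the first formula. The second is the case $k=1$, because $\sum_h\chi(h)=0$.
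\end{proof}

\begin{lem}\label{lemarith}
Let $d\ge2$ and $d\ne30$. There are $y_p\ge0$, indexed by the primes $p\mid d$, such that
$$
\sum_{p\mid d}y_p=f_d(1),\qquad f_d(k)\ge\sum_{p\mid d,\ p\nmid k}y_p\quad(k\in\bZ).
$$
\end{lem}

\begin{proof}
If $p^2\mid d$, then $f_d(k)=1$ whenever $p\nmid k$. In this case take $y_p=1$ and all other weights zero.

Now let $d$ be squarefree. Write $S(e)$ for the sum of the primes dividing $e$, and take $y_p:=pF(d)/S(d)$. We must show that $F(d)S(e)\le F(e)S(d)$ for each $e\mid d$. This is clear for $e=1$ and $e=d$. It is also clear when $\mu(e)=-1$, since then $F(e)\ge F(d)$.

In the remaining case $\mu(e)=1$, $e>1$ and $c:=d/e>1$. Then $F(d)-F(e)=F(c)/\phi(e)$, and the required inequality becomes
\begin{equation}\label{eqarith}
\frac{S(e)}{\phi(e)-1}\le\frac{S(c)}{F(c)}.
\end{equation}
The right side is $c-1$ if $c$ is prime. It is at least $5$ otherwise: if $c$ has two prime factors then $S(c)\ge5$ and $F(c)<1$, and if it has more then $S(c)\ge10$ and $F(c)\le2$.

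For $e=pq$ the left side is $(p+q)/(pq-p-q)$. This equals $5$, $7/3$ and $8/7$ for $e=6$, $10$ and $15$. It is below $2$ for the other even $e$. It is at most $1$ for the other odd $e$, where $(p-2)(q-2)\ge4$. If $e$ has $l\ge4$ prime factors, the largest being $q$, then
$$
\phi(e)\ge2\cdot4^{l-3}(q-1)\ge2l(q-1)>lq\ge S(e),
$$
so the left side is at most $1$. As $e$ and $c$ are coprime, \eqref{eqarith} can fail only for $(e,c)=(6,5)$, $(10,3)$ or $(15,2)$. In each of these cases $d=30$.
\end{proof}

\begin{prop}\label{prop3}
Let $\chi$ be a nontrivial irreducible character of $K$, and let $\eta$ be a random integer. Put $b_p:=\bP(p\nmid\eta)$ and $b:=\min_{p\mid|K|}b_p$.
\begin{enumerate}
\item $\bE(\gamma_\chi(\eta))\ge\min\{b,(3b_2+5b_3+9b_5)/18\}$, and $\bE(\gamma_\chi(\eta))\ge17b/18$.
\item If $\gcd(\eta,30)$ omits at least one of the values $2,3,5,30$, then $\bE(\gamma_\chi(\eta))\ge\min\{b,4/9\}$.
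\item If no section of $K$ with trivial Fitting subgroup has an element of order $30$, then $\bE(\gamma_\chi(\eta))\ge b$.
\end{enumerate}
\end{prop}

\begin{proof}
Lemma \ref{lemarith} gives $\bE(f_d(\eta))\ge bf_d(1)$ for each divisor $d\ne30$ of $|K|$. By Lemma \ref{lemeig}, it follows that $\bE(\gamma_\chi(\eta))\ge b$ if $K$ has no element of order $30$. Otherwise $b_2,b_3,b_5\ge b$ and
$$
\bE(\gamma_\chi(\eta))\ge\min\{b,\tfrac89\bE(f_{30}(\eta))\},
$$
because $f_{30}(1)=9/8$. The values of $f_{30}$ are as follows.
$$
\begin{array}{c|cccccccc}
\gcd(k,30)&1&2&3&5&6&10&15&30\\\hline
16f_{30}(k)&18&14&12&8&20&24&32&0
\end{array}
$$
Consider the inequality
$$
16f_{30}(k)\ge y_2\mb1_{2\nmid k}+y_3\mb1_{3\nmid k}+y_5\mb1_{5\nmid k}.
$$
With $(y_2,y_3,y_5)=(3,5,9)$ it holds for all $k$, which proves (a). It holds with $(0,8,10)$ if $\gcd(k,30)\ne2$, with $(8,0,10)$ if $\gcd(k,30)\ne3$, and with $(9,9,0)$ if $\gcd(k,30)\ne5$. Each of these triples has sum $18$. Finally, $f_{30}(k)\ge1/2$ if $30\nmid k$. This proves (b).

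We prove (c) by induction on $|K|$. The function $\gamma_\chi$ is unchanged when $K$ is replaced by $K/\ker\chi$, so we may assume that $\chi$ is faithful.

Suppose first that $\chi$ is induced from a character $\psi$ of a proper subgroup $L$. Then $\psi$ is irreducible and nontrivial. Extend $\psi$ by zero to $K$. The formula for induced characters gives
$$
\gamma_\chi(k)=\frac1{|K|}\sum_{h\in K}\mr{Re}\left(1-\frac{\psi(h^k)}{\psi(1)}\right)
\ge\frac{|L|}{|K|}\gamma_\psi(k)+\frac{\#\{h\in K\setminus L:h^k\notin L\}}{|K|}.
$$
For $h\notin L$, choose a prime $p$ dividing $[\langle h\rangle:\langle h\rangle\cap L]$. Then $h^k\notin L$ whenever $p\nmid k$, so $\bP(h^\eta\notin L)\ge b$. Taking expectations and applying the induction hypothesis to $\psi$ settles this case.

Suppose now that $\chi$ is primitive. Abelian normal subgroups of $K$ are then central \cite[Corollary 6.13]{Isa76}. If the Fitting subgroup is nontrivial, $K$ therefore has a central element $z$ of some prime order $p$, and $z$ acts by a scalar different from $1$. The substitution $h\mapsto hz$ shows that $\gamma_\chi(k)=1$ for $p\nmid k$, so $\bE(\gamma_\chi(\eta))\ge b_p\ge b$. If the Fitting subgroup is trivial, then $K$ has no element of order $30$, and that case was treated above.
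\end{proof}

\section{Products of independent powers}\label{Sec4}

\subsection{Return probability estimates}\label{Sub41}

Fix a nontrivial group $H$ and a constant $A\ge1$. Let $\beta=(\log n+s_n)/n$, where $-A\le s_n\le\log n$. Let $\eta_1,\ldots,\eta_n$ be independent random integers such that
\begin{equation}\label{eqhyp}
\bP(\eta_i\not\equiv0\bmod|H|)\le A\beta,\qquad\bE(\gamma_\chi(\eta_i))\ge\beta
\end{equation}
for all nontrivial irreducible characters $\chi$ of subgroups of $H$. In this subsection, the constants $C$ and all error terms depend only on $H$, $A$ and $u$. For $\mb y\in H^n$ put
$$
\nu_i:=\mc L(y_i^{\eta_i}),\qquad\pi_{\mb y}:=\nu_1*\cdots*\nu_n,\qquad Q(\mb y):=\max_{g\in H}\pi_{\mb y}(g).
$$
Applied to subgroups of prime order, \eqref{eqhyp} gives $\bP(p\nmid\eta_i)\ge\beta$ for each prime $p$ dividing $|H|$. Taking $p$ to divide $[\langle y_i\rangle:\langle y_i\rangle\cap K]$, we obtain
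\begin{equation}\label{eqout}
\beta\le\nu_i(H\setminus K)\le A\beta\qquad\text{whenever }K\le H\text{ and }y_i\notin K.
\end{equation}

The first lemma gives the rate of mixing on a subgroup for a typical tuple.

\begin{lem}\label{lemmix}
Let $K\le H$, and let $J\subseteq[n]$ satisfy $|J|\beta\le1$. For $i\in J$, let $\tilde\nu_i$ be any fixed probability measure on $K$. For $i\notin J$, choose the $y_i$ independently and uniformly from $K$ and put $\tilde\nu_i:=\nu_i$. Then, for all $x>0$,
$$
\bP\left(\|\tilde\nu_1*\cdots*\tilde\nu_n-u_K\|_2>e^{x+2-n\beta}\right)\le\exp\left(-\frac{x^2n}{8A^2\log^2n}\right).
$$
\end{lem}

\begin{proof}
We may assume $K\ne1$. Put $g_0:=\delta_1-u_K$ and $g_i:=g_{i-1}*\tilde\nu_i$. These functions on $K$ have sum zero, and we must estimate $\|g_n\|_2$. For $i\in J$ we use only $\|g_i\|_2\le\|g_{i-1}\|_2$.

For $i\notin J$, write $g_{i-1}=\|g_{i-1}\|_2v$, where $v$ is a real unit vector of sum zero that depends only on the earlier coordinates. Put $W_i:=1-\langle v*\nu_i,v\rangle$. Since $\nu_i(1)\ge1-A\beta$, we have $0\le W_i\le2A\beta$ and $\|v*\nu_i-v\|_2\le2A\beta$. Hence $\|v*\nu_i\|_2^2\le1-2W_i+4A^2\beta^2$. As $2A^2n\beta^2\le1$, this gives
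$$
\|g_n\|_2\le\exp\Big(1-\sum_{i\notin J}W_i\Big).
$$
The average of $\nu_i$ over $y_i\in K$ is invariant under conjugation. By Schur's lemma, it acts in the irreducible representation with character $\chi$ as the scalar $1-\bE(\gamma_\chi(\eta_i))$, which is at most $1-\beta$ for nontrivial $\chi$. So the conditional expectation of $W_i$ given the earlier coordinates is at least $\beta$. By the Azuma--Hoeffding inequality, $\sum_{i\notin J}W_i\ge n\beta-1-x$ outside an event of probability at most $\exp(-x^2/(2A^2n\beta^2))$. The lemma follows because $\beta\le2\log n/n$.
\end{proof}

The second lemma shows that only tuples attached to a subgroup contribute to $\sum_{\mb y}Q(\mb y)^N$.

\begin{lem}\label{lemstruct}
Fix $0<\epsilon\le1/10$. Let $\mc T$ be the set of $\mb y\in H^n$ for which some $K\le H$ satisfies
\begin{equation}\label{eqstruct}
\sum_{i=1}^n\nu_i(H\setminus K)\le8\epsilon,\qquad\|\pi_{\mb y}-u_K\|_1\le17\epsilon.
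\end{equation}
Then $\sum_{\mb y\notin\mc T}Q(\mb y)^N=o(1)$, where the error term may also depend on $\epsilon$.
\end{lem}

\begin{proof}
Put $\tau:=(\log n)^{-1/4}$ and $\pi_t:=\nu_1*\cdots*\nu_t$, with $\pi_0:=\delta_1$. Let $K_t$ be the subgroup generated by all $g\in H$ with $\|\pi_t-\pi_t*\delta_g\|_2\le\tau$. It depends only on $y_1,\ldots,y_t$. Every element of $K_t$ is a product of at most $|H|$ such elements $g$, so
\begin{equation}\label{eqinv}
\|\pi_t-\pi_t*u_{K_t}\|_2\le|H|\tau.
\end{equation}

If $y_{t+1}\notin K_t$, then \eqref{eqenergy} and \eqref{eqout} give $\|\pi_t\|_2^2-\|\pi_{t+1}\|_2^2\ge\beta\tau^2/2$. The numbers $\|\pi_t\|_2^2$ are nonincreasing and start at $1$. So this happens for at most $2/(\beta\tau^2)=O(n/\sqrt{\log n})$ values of $t$.

Put $\kappa(\mb y):=\max_{0\le t<n}|K_t|$. To specify a tuple with $\kappa(\mb y)=\kappa$, first give the exceptional times $t$ and the corresponding entries $y_{t+1}$; there are $e^{o(n)}$ possibilities. Then give the other entries in order, each with at most $\kappa$ possibilities. Thus there are at most $e^{o(n)}\kappa^n$ such tuples. The tuples with $Q(\mb y)\le(1-\epsilon)/\kappa(\mb y)$ therefore contribute at most $e^{o(n)}(1-\epsilon)^n=o(1)$ to the sum.

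It remains to show that $\mb y\in\mc T$ if $Q(\mb y)>(1-\epsilon)/\kappa(\mb y)$. Choose $t$ such that $K:=K_t$ has order $\kappa(\mb y)$, and put $\pi':=\nu_{t+1}*\cdots*\nu_n$. By \eqref{eqinv}, $\|\pi_{\mb y}-\pi_t*u_K*\pi'\|_1=o(1)$. Conditioning on the last factor, or on the first, shows that
$$
(\pi_t*u_K*\pi')(g)\le\frac1{|K|}\min\Big\{\max_z\pi_t(zK),\ \max_z\pi'(Kz)\Big\}\qquad(g\in H).
$$
Both maxima are thus at least $1-2\epsilon$. Two applications of Lemma \ref{lemescape} give the first inequality in \eqref{eqstruct}. That inequality implies $\|\pi_t*u_K*\pi'-u_K\|_1\le16\epsilon$, which gives the second.
\end{proof}

Put $\omega_0:=1$ and $\omega_k:=(2e^{-s_n}\sqrt k/n)^k$ for $k\ge1$. At most $(en|H|/k)^k|K|^{n-k}$ tuples have exactly $k$ entries outside $K$, so
\begin{equation}\label{eqcount}
\sum_{\mb y:\ k_K(\mb y)=k}|K|^{-N}\omega_k\le|K|^{-u}\left(\frac{2e|H|e^{-s_n}}{\sqrt k}\right)^k\qquad(k\ge1).
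\end{equation}
For $k=0$ the left side equals $|K|^{-u}$. The sum of \eqref{eqcount} over $k\ge1$ is $O(e^{-s_n})$, and its sum over $k>\log n$ is $o(1)$.

\begin{prop}\label{propone}
There is a set $\mc E\subseteq H^n$ with $\sum_{\mb y\in\mc E}Q(\mb y)^N=o(1)$ such that, for each $\mb y\notin\mc E$, some subgroup $K\le H$ satisfies
$$
Q(\mb y)^N\le\exp(Ce^{-s_n})\,|K|^{-N}\omega_{k_K(\mb y)}.
$$
In particular, $\sum_{\mb y\in H^n}Q(\mb y)^N=O(1)$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lemstruct} with $\epsilon:=(4000A^2|H|)^{-1}$, and put the complement of $\mc T$ into $\mc E$. For $\mb y\in\mc T$, choose $K$ as in \eqref{eqstruct}. Put $J:=\{i:y_i\notin K\}$, $k:=|J|$ and $\sigma:=\sum_i\nu_i(H\setminus K)$. By \eqref{eqout},
$$
k\beta\le\sigma\le\min\{Ak\beta,8\epsilon\}.
$$
Let $\tilde\nu_i$ be $\nu_i$ conditioned on $K$. Put $\tilde\pi:=\tilde\nu_1*\cdots*\tilde\nu_n$ and $\Delta:=\|\tilde\pi-u_K\|_2$. Since $\|\tilde\pi-\pi_{\mb y}\|_1\le2\sigma$, we have $\Delta\le33\epsilon$.

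\emph{Step 1: the cost of the entries outside $K$.}
Put $\tilde Q:=|K|^{-1}+\Delta$, which bounds all values of $\tilde\pi$. With probability at most $e^{-\sigma}$ no factor $y_i^{\eta_i}$ lies outside $K$, and with probability at most $\sigma^2/2$ two or more do. If exactly one does, the product is not in $K$. For $g\in K$ we deduce
$$
\pi_{\mb y}(g)\le e^{-\sigma}\tilde Q+\sigma^2/2\le e^{-\sigma}\tilde Q(1+|H|\sigma^2).
$$
For $g\notin K$ we have $\pi_{\mb y}(g)\le\sigma\le e^{-\sigma}\tilde Q$. Therefore
$$
Q(\mb y)^N\le\tilde Q^N\exp\left(-kN\beta+|H|A^2Nk^2\beta^2\right).
$$
Here $N\beta=\log n+s_n+o(1)\le3\log n$. If $k\le\sqrt n$, then $|H|A^2Nk\beta^2=o(1)$. If $k>\sqrt n$, then
$$
|H|A^2Nk\beta^2\le24|H|A^2\epsilon\log n\le\tfrac12\log k.
$$
In both cases the exponential factor is at most $\omega_k$. Hence
\begin{equation}\label{eqQ}
Q(\mb y)^N\le|K|^{-N}\omega_k\exp(N|H|\Delta).
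\end{equation}

\emph{Step 2: the entries in $K$.}
If $\Delta\le e^{3-n\beta}=e^{3-s_n}/n$, then \eqref{eqQ} is the asserted bound. Put all other $\mb y\in\mc T$ into $\mc E$. To estimate their contribution, fix $K$, $J$ and $(y_i)_{i\in J}$, and let the remaining entries be uniform on $K$. We split the range of $\Delta$ at $n^{-1/2}$ and apply Lemma \ref{lemmix} with $x=1$ and with $x=\frac13\log n$. This gives
$$
\bE\left(e^{N|H|\Delta}\mb1_{e^{3-n\beta}<\Delta\le33\epsilon}\right)
\le\exp\left(\frac{N|H|}{\sqrt n}-\frac n{8A^2\log^2n}\right)+\exp\left(33\epsilon|H|N-\frac n{72A^2}\right)=o(1).
$$
By \eqref{eqQ}, the contribution in question is at most $o(1)\sum_K\sum_{\mb y}|K|^{-N}\omega_{k_K(\mb y)}$. The double sum is $O(1)$ by \eqref{eqcount}, which also proves the last assertion.
\end{proof}

\subsection{Proof of Theorem \ref{thmC}}\label{Sub42}

We may assume that $H\ne1$ and, after decreasing $\beta_n$, that $\beta:=\beta_n\le2\log n/n$. Put $m:=|H|$ and $s_n:=n\beta-\log n$, so that $s_n\to\infty$.

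\emph{Step 1: reduction to nearly constant exponents.}
The moment depends only on the laws of the $\xi_{i,j}$ modulo $m$, and it is an affine function of each of them. The laws $\nu$ on $\bZ/m\bZ$ that are $\beta$-balanced for $H$ form a polytope, defined by the finitely many inequalities
\begin{equation}\label{eqpoly}
\sum_x\nu(x)\gamma_\chi(x-a)\ge\beta.
\end{equation}
The moment is thus a convex combination of moments in which every law is a vertex. It suffices to treat these uniformly.

Let $\gamma_0$ be the least positive value taken by any of the functions $\gamma_\chi$. Suppose that $\nu(x)$ and $\nu(x')$ both exceed $\beta/\gamma_0$, where $x\ne x'$. In every inequality \eqref{eqpoly} that is an equality, the coefficients of $\nu(x)$ and $\nu(x')$ must vanish. We can then move a small mass between $x$ and $x'$ in either direction, so $\nu$ is not a vertex. A vertex therefore gives mass at least $1-m\beta/\gamma_0$ to one residue. So we may write $\xi_{i,j}=a_{i,j}+\eta_{i,j}$, where $a_{i,j}$ is constant and the $\eta_{i,j}$ satisfy \eqref{eqhyp} with $A:=\max\{1,m/\gamma_0\}$.

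\emph{Step 2: a change of variables for each relation.}
Fix $j$. For $\mb h\in H^n$ put
$$
g_i:=\varphi_{\mb h}(z_{i,j}),\qquad v_i:=g_1^{a_{1,j}}\cdots g_{i-1}^{a_{i-1,j}},\qquad y_i:=v_ig_iv_i^{-1}.
$$
Then
$$
\varphi_{\mb h}(r_j)=y_1^{\eta_{1,j}}\cdots y_n^{\eta_{n,j}}\,v_{n+1},
$$
and $v_{n+1}$ is not random. The map $\mb h\mapsto\mb g$ is a bijection of $H^n$ because the $z_{i,j}$ form a basis. The map $\mb g\mapsto\mb y$ is a bijection because $v_i$ depends only on $g_1,\ldots,g_{i-1}$. Both preserve the subgroup generated by the entries. Call their composite $\Theta_j$, and let $Q_j$ be the function $Q$ of Section \ref{Sub41} formed with $\eta_{1,j},\ldots,\eta_{n,j}$. Then $q_j(\mb h)$ is one of the values of $\pi_{\Theta_j(\mb h)}$, and so $q_j(\mb h)\le Q_j(\Theta_j(\mb h))$.

\emph{Step 3: the upper bound.}
By \eqref{eqmoment} and the inequality of arithmetic and geometric means,
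$$
\bE(\#\Sur(G_{n,u},H))\le\frac1N\sum_{j=1}^N\sum_{\mb h\in\Gen_n(H)}q_j(\mb h)^N\le\max_j\sum_{\mb y\in\Gen_n(H)}Q_j(\mb y)^N.
$$
A generating tuple has $k_K(\mb y)\ge1$ for every proper subgroup $K$. By Proposition \ref{propone} and \eqref{eqcount}, the right side is at most
$$
o(1)+\exp(Ce^{-s_n})\left(|H|^{-u}+O(e^{-s_n})\right)=|H|^{-u}+o(1).
$$

\emph{Step 4: the lower bound.}
Apply Lemma \ref{lemmix} with $K=H$, $J=\varnothing$ and $x=1$, and take a union bound over $j$. This shows that $(1-o(1))|H|^n$ tuples $\mb h$ generate $H$ and satisfy $q_j(\mb h)\ge|H|^{-1}-e^{3-s_n}/n$ for all $j$. Their contribution to \eqref{eqmoment} is at least $(1-o(1))|H|^{-u}$. \qed

\subsection{Proofs of Theorems \ref{thmA} and \ref{thmD}}\label{Sub43}

For sharpness we use the familiar obstruction given by zero rows.

\begin{lem}\label{lemsharp}
Suppose that each basis is a reordering of $(x_1,\ldots,x_n)$, and that $\bP(p\nmid\xi_{i,j})=\alpha_n$ for some prime $p$ and all $i,j$. If $n\alpha_n-\log n\not\to\infty$, then $G_{n,u}$ does not converge to $X_u$, and $G_{n,u}^{\sol}$ does not converge to $X_u^{\sol}$.
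\end{lem}

\begin{proof}
Let $U$ be the number of generators whose exponents in all relations are divisible by $p$. It is binomial with parameters $n$ and $(1-\alpha_n)^N$. Along a subsequence its mean is at least some $\lambda>0$. Since $G_{n,u}$ surjects onto $C_p^U$,
$$
\limsup_{n\to\infty}\bP(G_{n,u}\twoheadrightarrow C_p^l)\ge e^{-\lambda}\lambda^l/l!\qquad(l\ge1).
$$
On the other hand, $\bP(X_u\twoheadrightarrow C_p^l)\le p^{-lu}/|\mr{GL}_l(\mathbb F_p)|=O(p^{-l^2-lu})$, which is smaller for large $l$. The event is clopen and depends only on the prosolvable quotient.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Fix $H\ne1$. Let $\beta_n$ be the minimum of $4/9$, the numbers $\alpha_{n,p}$ with $p$ dividing $|H|$, and, if \eqref{eq18} is assumed, $(3\alpha_{n,2}+5\alpha_{n,3}+9\alpha_{n,5})/18$. Then $n\beta_n-\log n\to\infty$.

Apply Proposition \ref{prop3} to $\eta=\xi_{i,j}-a$ and the subgroups of $H$. Use part (a) under \eqref{eq18}, part (b) under \eqref{eqsupp}, and part (c) for the groups in Theorem \ref{thmA}(b). In each case the exponents are $\beta_n$-balanced for $H$, so Theorem \ref{thmC} gives the limit of the moment. Solvable groups satisfy the condition in (b). Section \ref{Sub22} then gives the convergences in distribution.

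For the last assertion, use the basis $(x_1,\ldots,x_n)$ and exponents distributed as $\theta+p\theta'$. Here $\theta$ and $\theta'$ are independent Bernoulli variables with means $\alpha_{n,p}$ and $1/2$. These exponents have the stated balance. They satisfy \eqref{eqsupp} because each of their four values is adjacent to another. Now apply Lemma \ref{lemsharp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
Theorem \ref{thmC} shows that (c) implies (a), and (b) is a special case of (a).

Suppose that (c) fails, so that $\lambda:=\bE(\gamma_\chi(\eta))<b:=\min_{p\mid|K|}\bP(p\nmid\eta)$ for some $K$, $\chi$ and $\eta$. Choose $c$ with $c\lambda<1<cb$, and put $t:=c\log n/n$. Let all exponents be distributed as $\theta\eta+|K|\theta'$, where $\theta$ and $\theta'$ are Bernoulli with means $t$ and $1/2$, and $\theta,\theta',\eta$ are independent. They are $tb$-balanced, so the hypothesis of (b) holds.

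The probability $q(\mb h)$ that $\varphi_{\mb h}$ kills a randomly ordered relation is the same for all relations. By Schur's lemma and Fourier inversion, its average over $\mb h\in K^n$ is
$$
\frac1{|K|}\sum_{\psi\in\mr{Irr}(K)}\psi(1)^2\big(1-t\,\bE(\gamma_\psi(\eta))\big)^n\ge\frac{1+(1-t\lambda)^n}{|K|}.
$$
By Jensen's inequality, the expected number of homomorphisms from the quotient to $K$ satisfies
$$
\sum_{\mb h\in K^n}q(\mb h)^N\ge|K|^{-u}\left(1+n^{-c\lambda+o(1)}\right)^N\to\infty.
$$
So the moment at some subgroup of $K$ is unbounded, and (b) fails.
\end{proof}

\section{The critical window}\label{Sec5}

We work in the setting of Theorem \ref{thmB}(b), and write $\alpha:=\alpha_n$ and $\lambda:=e^{-s}$. Thus $(1-\alpha)^n=(\lambda+o(1))/n$. Let $U$ be the number of generators whose exponent is $0$ in every relation. Let $U'$ be the number of \emph{empty} relations, meaning those in which all exponents are $0$. For fixed $l,l'\ge0$,
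$$
\bE\left(\binom Ul\binom{U'}{l'}\right)=\binom nl\binom N{l'}(1-\alpha)^{lN+l'n-ll'}\to\frac{\lambda^{l+l'}}{l!\,l'!}.
$$
Hence $(U,U')\dist(Z,Z')$. In particular, the event $\mc D:=\{U=U'=0\}$ has probability tending to $e^{-2\lambda}$.

\subsection{Moment estimates}\label{Sub51}

\begin{prop}\label{propcrit}
For every $u\in\bZ$ and every finite group $H$, we have $\bE(\#\Sur(G_{n,u},H)\mid\mc D)\to|H|^{-u}$.
\end{prop}

\begin{proof}
Assume $H\ne1$, and let $\mc A_{\mb h}$ be the event that $\varphi_{\mb h}$ kills every relation. We must show that
\begin{equation}\label{eqcritgoal}
\sum_{\mb h\in\Gen_n(H)}\bP(\mc A_{\mb h}\cap\mc D)\to e^{-2\lambda}|H|^{-u}.
\end{equation}
Let $\xi$ have the common law of the exponents. Since $\gamma_\chi(0)=0$ and $\gamma_\chi(\pm1)=1$, the exponents satisfy \eqref{eqhyp} with $\beta=\alpha$ and $A=|s|+1$. So $q_j(\mb h)\le Q(\mb y)$, where $\mb y$ is $\mb h$ rearranged in the order of the $j$-th relation, and Proposition \ref{propone} applies.

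Let $\mc R$ be the set of tuples with $k_K(\mb h)\le\log n$ for some proper subgroup $K$. Put $\rho_i:=\mc L(h_i^\xi\mid\xi\ne0)$. Let $\mc B$ be the set of $\mb h\notin\mc R$ such that
$$
\Big\|\sum_{i\in I}(\rho_i-u_H)\Big\|_1\le n^{2/3}
$$
whenever $I$ is an initial segment of one of the $N$ orderings. For uniform $\mb h$, the $\rho_i$ are independent with mean $u_H$. Hoeffding's inequality and a union bound give $|\mc B|=(1-o(1))|H|^n$.

\emph{Step 1: tuples outside $\mc B\cup\mc R$.}
As in Section \ref{Sub42}, their contribution is at most $\max_j\sum q_j(\mb h)^N$, with the sum taken over these tuples. In Proposition \ref{propone}, the set $\mc E$ contributes $o(1)$. The tuples with $K=H$ contribute $o(|H|^n)\cdot O(|H|^{-N})=o(1)$. Those with $K\ne H$ have $k_K>\log n$, so they contribute $o(1)$ by \eqref{eqcount}.

\emph{Step 2: generating tuples in $\mc R$.}
Choose $K$ with $1\le k_K(\mb h)\le\log n$. On $\mc D$, some relation contains a letter that maps outside $K$. On $\mc A_{\mb h}$, that relation must contain a second such letter. The relations are independent, so
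$$
\bP(\mc A_{\mb h}\cap\mc D)\le(\alpha\log n)^2\sum_{j=1}^N\prod_{j'\ne j}q_{j'}(\mb h).
$$
For each $j$, the sum of the product over all $\mb h$ is $O(1)$. This follows from the inequality of the means and Proposition \ref{propone} with $u-1$ in place of $u$. The total contribution is $O(n\alpha^2\log^2n)=o(1)$.

\emph{Step 3: tuples in $\mc B$.}
Fix $l\ge0$. Let $J\subseteq[n]$ have size $l$, and let $\mc Z_J$ be the event that the generators indexed by $J$ have exponent $0$ in every relation. Let $\pi$ be the law of $\varphi_{\mb h}(r_j)$ given $\mc Z_J$.

The functions on $H$ with sum zero form an algebra under convolution, with identity $E:=\delta_1-u_H$. In this algebra
$$
\mc L(h_i^\xi)-u_H=(1-\alpha)\Big(E+\frac\alpha{1-\alpha}(\rho_i-u_H)\Big).
$$
List the elements $\frac\alpha{1-\alpha}(\rho_i-u_H)$, for $i\notin J$, in the order of the $j$-th relation as $B_1,\ldots,B_{n-l}$. Put $P_t:=(E+B_1)\cdots(E+B_t)$ and $S_t:=B_1+\cdots+B_t$. Then $\pi-u_H=(1-\alpha)^{n-l}P_{n-l}$. Summation by parts gives
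$$
P_t-E=P_tS_t-\sum_{i\le t}P_{i-1}B_iS_i.
$$
We have $\sum_i\|B_i\|_1=O(\log n)$, and $\|S_t\|_1=O(n^{-1/3}\log n)$ by the definition of $\mc B$. Therefore $\max_t\|P_t-E\|_1\le o(1)\max_t\|P_t\|_1$, which forces $P_{n-l}=E+o(1)$.

Given $\mc Z_J$, the probability that $r_j$ is nonempty and is killed by $\varphi_{\mb h}$ is thus
$$
\pi(1)-(1-\alpha)^{n-l}=\frac1{|H|}\left(1-\frac{\lambda+o(1)}n\right),
$$
uniformly in $j$, $J$ and $\mb h\in\mc B$. Multiplying over $j$ and summing over $J$ gives
$$
\bE\left(\binom Ul\mb1_{\mc A_{\mb h}\cap\{U'=0\}}\right)=|H|^{-N}\left(e^{-\lambda}\frac{\lambda^l}{l!}+o(1)\right).
$$
The Bonferroni inequalities now give $\bP(\mc A_{\mb h}\cap\mc D)=|H|^{-N}(e^{-2\lambda}+o(1))$, uniformly on $\mc B$. Summing over $\mc B$ proves \eqref{eqcritgoal}.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}\label{Sub52}

The exponents are $\alpha_n$-balanced and satisfy \eqref{eqsupp}. So (a) follows from Theorem \ref{thmA}(a) and Lemma \ref{lemsharp}.

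For (b), condition on the set of unused generators and the set of empty relations, of sizes $l$ and $l'$. Then $G_{n,u}\cong\Fhat_l\amalg G'$. The group $G'$ comes from the same model with $n-l$ generators and $(n-l)+(u+l-l')$ relations, conditioned on its own event $\mc D$. Since $(n-l)\alpha_n-\log(n-l)\to s$, Propositions \ref{propcrit} and \ref{propmom} give $G'\dist X_{u+l-l'}$, uniformly in the two sets.

The map $G\mapsto\Fhat_l\amalg G$ is continuous on $\mc P$, because $(\Fhat_l\amalg G)^{\mc S}\cong(\Fhat_l\amalg G^{\mc S})^{\mc S}$; see \cite[Section 4.3]{JL26}. So the law of $G_{n,u}$ given $(U,U')=(l,l')$ converges to that of $\Fhat_l\amalg X_{u+l-l'}$. Averaging over $(l,l')$ and using $(U,U')\dist(Z,Z')$ completes the proof. \qed

\section{Abelianization and integral cokernels}\label{Sec6}

Abelian groups are solvable, so no condition modulo $30$ is needed for matrices. The freedom to choose the bases allows a different change of coordinates in each column. The following corollary extends \cite[Corollary 6.1]{JL26}.

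\begin{cor}\label{corcok}
Let $u\ge0$, and let the $\xi_{i,j}$ be as in Theorem \ref{thmA}, assuming only \eqref{eqsharp}. Take any $M_1,\ldots,M_N\in\mr{GL}_n(\bZ)$. Let $\Lambda_n$ be the cokernel of the $n\times N$ matrix whose $j$-th column is $M_j(\xi_{1,j},\ldots,\xi_{n,j})^T$. If $P$ is a finite set of primes and $\Gamma$ is a finite abelian group whose order involves only primes in $P$, then
$$
\bP\Big(\prod_{p\in P}\Lambda_n\otimes\bZ_p\cong\Gamma\Big)\to\frac1{|\Gamma|^u|\Aut(\Gamma)|}\prod_{p\in P}\prod_{k>u}(1-p^{-k}).
$$
\end{cor}

\begin{proof}
Lift each $M_j$ to an automorphism of the free group, and use the resulting bases in \eqref{eqmodel}. Put $m:=|\Gamma|\prod_{p\in P}p$. The event in question is $\Lambda_n/m\Lambda_n\cong\Gamma$, and $\Lambda_n/m\Lambda_n\cong(G_{n,u}^{\sol})^{\{C_m\}}$. By Theorem \ref{thmA}(b), its probability tends to $\bP(X_u^{\{C_m\}}\cong\Gamma)$. This limit does not depend on the exponents or on the $M_j$. It can therefore be computed with all $M_j$ equal to the identity and Bernoulli exponents of mean $1/2$, where \cite[Corollary 6.1]{JL26} gives the stated value.
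\end{proof}

\end{document}
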